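# Linearization of the Periodic Soliton Cellular Automaton for $A^{(1)}_n$: Proof of the Kuniba–Takagi Conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuniba and Takagi solved the initial value problem of the periodic $A^{(1)}_n$ soliton cellular automaton on the basis of seven conjectures. We prove all of them, for every rank and every soliton content, including contents with vanishing vacancy numbers. We also describe the paths on which the dynamics is ambiguous. A path admits periodic carriers of all types exactly when its mean energies are integers. The tropical theta function identifies such paths, for a fixed soliton content, with the quotient of the set of angle variables by a product of symmetric groups. The evolvable paths are precisely the fixed points.

## 1 Introduction

### 1.1 Background

The periodic $A^{(1)}_n$ soliton cellular automaton (SCA) was introduced by Kuniba and Takenouchi [KTa1, KTa2] as a higher rank version of the periodic box-ball system [YT]. A time evolution $T^{(a)}_l$ sends an $a\times l$ tableau, the carrier, around a circular word and requires it to come back unchanged. For $n=1$ this always defines a map, and the initial value problem was solved in [KTT]. For $n\ge2$ a periodic carrier may fail to exist, and two periodic carriers may give different results.

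Kuniba and Takagi [KT] proposed an inverse scattering method for general $n$. It rests on their Conjectures 2.1 and 3.1–3.6. These assert that the level sets are stable, that every orbit contains a highest path, and that rigged configurations linearize the dynamics. Their formulas for the size of a level set, the dynamical period and the general solution are conditional on these conjectures, which to our knowledge have remained open.

We derive all seven conjectures from Theorem 3.2, which also determines when periodic carriers exist and when their result is unique.

### 1.2 A quick exposition

**Example 1.1.** Take $n=2$, length $L=6$ and soliton content $((22),(2))$. It was observed in [KT] that $T^{(2)}_1(112233)=213213$, and that $213213$ has two periodic carriers, with results $311223$ and $223311$.

There are twelve angle variables, forming $\mathbb Z^2/\langle(4,-2),(-2,4)\rangle$. The evolutions $T^{(1)}_1$ and $T^{(2)}_1$ add $(1,0)$ and $(0,1)$. The theta function assigns paths to them as follows.

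| angle variable | path | evolvable |
|---|---|---|
| $(j,0)$, $0\le j<6$ | the six cyclic shifts of $112233$ | yes |
| $(j,1)$, $0\le j<6$ | the three cyclic shifts of $213213$, each twice | no |

The assignment is invariant under the reflection $(\omega_1,\omega_2)\mapsto(\omega_1+\omega_2,-\omega_2)$, whose fixed points form the first row. The path $213213$ has the two angle variables $(0,1)$ and $(1,-1)$. Adding $(0,1)$ to each of them gives the two competing results. We show that this is the general mechanism.

### 1.3 Related works

1. For $n=1$ the conjectures are theorems of [KTT] and [T1]. Higher spin versions are studied in [KS2, T2]. The idea of repeating a path many times comes from [KTT]. Obtaining a theta function as a limit of tau functions is due to [KS1], and was done for highest paths of any rank in [KT]. Our angle variables are those of [KT].

2. Takagi and Yoshikawa [TY] proved that a geometric lifting of the automaton always has a unique positive carrier. As they point out, the corresponding statement for the automaton is false. Tropical spectral curves were applied to related Toda lattices in [II]. We use neither method.

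3. The results on the Kerov–Kirillov–Reshetikhin (KKR) bijection that we need are stated in Section 2.2. The midpoint and conjugacy arguments of Section 4.4 are standard in discrete convex analysis [Mu]. As in [KT], each site carries one letter. The inhomogeneous automata of [KTa2] are not treated here.

### 1.4 Contents of paper

Section 2 sets up the automaton and attaches energies to every dominant path. Section 3 states the main theorem and deduces the conjectures. Section 4 proves the theorem. Its central steps are a comparison of the two ends of a long periodic word, and an elimination of the degrees of freedom attached to vanishing vacancy numbers. Three auxiliary results are proved in the appendices.

## 2 Periodic $A^{(1)}_n$ soliton cellular automaton

### 2.1 Definition of dynamics

Words have letters in $\{1,\dots,n+1\}$, and $\otimes$ denotes concatenation. We write $w_{\le k}$ for the first $k$ letters of $w$, $w_{>k}$ for the rest, and $\#_{>a}(w)$ for the number of letters exceeding $a$. A word is *dominant* if it contains each $a\le n$ at least as often as $a+1$. It is *highest* if all its prefixes are dominant. A *path* is a word of a fixed length $L\ge1$. As in [KT], we consider dominant paths.

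For $1\le a\le n$ and $l\geq 1$, let $B^{a,l}$ be the crystal of $a\times l$ semistandard tableaux, with highest element $u^{a,l}$. For $v\in B^{a,l}$ and a letter $b$, the combinatorial $R$, written $v\otimes b\simeq b'\otimes v'$, is defined by $(b\to v)=(v'\leftarrow b')$. Here the arrows denote column and row insertion. The local energy is $1$ if the new box lies in the first column, and $0$ if it lies in the first row.

Iteration gives a bijection $v\otimes w\simeq w'\otimes v'$, with *output* $w'$ and total energy $E(v;w)$. It commutes with the Kashiwara operators $\tilde e_i,\tilde f_i$ $(1\le i\le n)$, and these preserve $E$ [Sh].

**Lemma 2.1.**
(i) The local energy is $1$ if and only if $b'<b$.
(ii) For $J\ge l$, the word $1^J2^J\cdots a^J$ turns every carrier in $B^{a,l}$ into $u^{a,l}$.

*Proof.* (i) A new box in the first column contains $b$, and is reached from $b'$ by a strictly increasing bumping sequence. A new box in the first row contains $b'$, and is reached from $b$ by a weakly increasing one.

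(ii) If the first $i-1$ rows agree with those of $u^{a,l}$, the letter $i$ enters row $i$ from the left and pushes out its last entry. ∎

A *periodic carrier* of $p$ is a $v$ with $v\otimes p\simeq p'\otimes v$. The path $p$ is *evolvable* if, for every $(a,l)$, periodic carriers in $B^{a,l}$ exist and all have the same output. This output is $T^{(a)}_l(p)$. The definition in [KT] also requires unique local energies, which follows from Lemma 2.1(i).

We write $\hat T^{(a)}_l(w)$ for the output of $u^{a,l}$ on $w$. This operation commutes with taking prefixes and preserves highest words.

### 2.2 Rigged configurations

A *type* is a pair $s=(a,l)$ of a color $1\le a\le n$ and a length $l\ge1$. Let $(C_{ab})$ be the Cartan matrix of $A_n$. Define functions on types, and a matrix, by
$$h^{(a)}_l(b,j)=\delta_{ab}\min(l,j),\qquad \mathbf e=h^{(1)}_1,\qquad \mathsf C_{(a,l),(b,j)}=C_{ab}\min(l,j).$$
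We allow $l=\infty$ in $h^{(a)}_l$. Let $\mathsf H_+$ be the set of finite sums of the $h^{(a)}_l$, including $0$. Functions on types are understood to vanish at length $0$.

A finitely supported integer vector $\nu$ has *column variables* $N^{(a)}_l=\sum_{j\ge l}\nu_{(a,j)}$. With $N^{(0)}_l=N^{(n+1)}_l=0$,
$$\tfrac12\nu\cdot\mathsf C\nu=\sum_{l}\sum_{a=1}^{n+1}\binom{N^{(a)}_l-N^{(a-1)}_l}{2},\qquad z\cdot\nu=\sum_{a,l}\big(z_{(a,l)}-z_{(a,l-1)}\big)N^{(a)}_l .\tag{2.1}$$
Each $l$ with some $N^{(a)}_l\neq0$ contributes at least $1$ to the first sum, and $\mathsf C$ is positive definite.

Let $\mu$ be an $n$-tuple of Young diagrams, and let $m_{(a,l)}$ count the rows of length $l$ in $\mu^{(a)}$. Put $\overline H=\{s: m_s>0\}$. The *vacancy numbers* are $P=L\mathbf e-\mathsf Cm$, and $\mu$ is a *configuration* if $P_s\ge0$ on $\overline H$.

A *rigged configuration* $X\in\mathrm{RC}(\mu)$ is a multiset of *strings*, $m_s$ of each type $s$, each carrying an integer *rigging* in $[0,P_s]$. The *corigging* is $P_s$ minus the rigging, and a string is *singular* if its corigging is $0$. We write $m(X)$ and $P(X)$ for the vectors $m$ and $P$. The notation $X+z$ means that $z_s$ is added to each rigging of type $s$. The tau function of $X$ is
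$$\tau_X(z)=\max_{S\subseteq X}\Big\{z\cdot m(S)-\tfrac12 m(S)\cdot\mathsf C\,m(S)-(\text{sum of the riggings in }S)\Big\}.$$

The KKR map $\phi$ is a bijection from highest words of length $L$ to rigged configurations with that $L$. For an arbitrary word, $\phi(w)$ means $\phi$ of the highest element of its crystal component. Passing to that element commutes with taking prefixes. We use five known facts.

**(K1)** [KKR, KR] Deleting the last letter acts as follows. Put $\ell_0=1$. For $a=1,2,\dots$, select a shortest singular string of color $a$ whose length $\ell_a$ is at least $\ell_{a-1}$, as long as one exists. The selected strings are shortened by one and made singular, and the others keep their riggings. Each vacancy number changes by at most $1$. If $w$ is highest and $b-1$ strings were selected, the deleted letter is $b$. In particular $h^{(a)}_\infty\cdot m(\phi(w))=\#_{>a}(w)$ for highest $w$.

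**(K2)** [KSS, Theorem 5.6] Let $w^*$ be $w$ reversed, with each letter $b$ replaced by $n+2-b$. This evacuates the recording tableau. Then $\phi(w^*)$ is $\phi(w)$ with riggings replaced by coriggings.

**(K3)** [Sa] For highest $w$, $E(u^{a,l};w)=h^{(a)}_l\cdot m(\phi(w))$.

**(K4)** [KOSTY, Proposition 2.6], [KSS, Lemma 8.5] If $w$ is highest and $u^{a,l}\otimes w\simeq w'\otimes u^{a,l}$, then $\phi(w')=\phi(w)+h^{(a)}_l$.

**(K5)** [KSY, Theorem 2.1] For highest $w$ and $k\le|w|$,
$$\#_{>a}(w_{\le k})=\tau_{\phi(w)}(k\mathbf e)-\tau_{\phi(w)}(k\mathbf e-h^{(a)}_\infty).$$

Facts (K1) and (K2) give the following **deletion principle**. Deleting $c$ letters on the right alters only $O(c)$ strings, all of corigging at most $c$, and the other strings keep their types and riggings. The same holds on the left with riggings and coriggings interchanged. In both cases each $h^{(a)}_l\cdot m$ changes by at most $c$.

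The next lemma is known (compare [KT, Lemma 4.1]). Appendix A contains a proof.

**Lemma 2.2.** For highest $w$ and $y$, $\ \phi(w\otimes y)=\phi(w)\sqcup\big(\phi(y)+P(\phi(w))\big)$.

### 2.3 Level sets

A *pad* for a dominant path $p$ is a word $q$, of length divisible by $L$, such that $q\otimes p$ is highest. Then $q\otimes p^\infty$ is highest too.

**Proposition 2.3.** Let $p$ be a dominant path.

(i) Every $v\in B^{a,l}$ is obtained by sending $u^{a,l}$ through a suitable pad.

(ii) There are rational numbers $E^{(a)}_l(p)$ such that, for every pad $q$,
$$h^{(a)}_l\cdot m(\phi(q\otimes p^M))=M\,E^{(a)}_l(p)+O(1)\qquad(M\to\infty).$$
Every periodic carrier $v\in B^{a,l}$ has $E(v;p)=E^{(a)}_l(p)$.

(iii) If all these numbers are integers, there is a unique configuration $\mu$ with $E^{(a)}_l(p)=h^{(a)}_l\cdot m$ for all $(a,l)$. The string lengths in $\phi(q\otimes p^M)$ then stay bounded, and $m(\phi(q\otimes p^M))=Mm+O(1)$.

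The proof is in Appendix B. We call the $E^{(a)}_l(p)$ the *mean energies*. Let $\mathcal Q(\mu)$ be the set of dominant paths with mean energies $h^{(a)}_l\cdot m$. The *level set* $\mathcal P(\mu)$ of [KT] is the set of evolvable paths in $\mathcal Q(\mu)$.

### 2.4 Null intervals

Fix a configuration $\mu$. With $m_{(0,l)}=L\delta_{l1}$ and $m_{(n+1,l)}=0$,
$$P_{(a,l-1)}-2P_{(a,l)}+P_{(a,l+1)}=2m_{(a,l)}-m_{(a-1,l)}-m_{(a+1,l)}.\tag{2.2}$$
The row lengths of $\mu^{(a)}$ cut $[0,\infty)$ into intervals. On each of them $P_{(a,\cdot)}$ is concave, and it is eventually constant. Hence $P_s\ge0$ for all types.

Call $s$ *virtual* if $m_s=P_s=0$. Suppose $(a,l)$ is virtual and lies in the interval $[l_-,l_+]$. By concavity and (2.2),
$$P_{(a,j)}=0\quad(l_-\le j\le l_+),\qquad m_{(a\pm1,j)}=0\quad(l_-<j<l_+).\tag{2.3}$$
We call this interval a *tail* if $l_+=\infty$. Otherwise it is a *null interval*, of width $d=l_+-l_-\ge2$. The type $(1,1)$ is never virtual, since $m_{(0,1)}>0$.

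A pair $(a,l)$, or the vector $h^{(a)}_l$, is *inadmissible* if $l$ is interior to a null interval of color $a$, and *admissible* otherwise. This agrees with [KT], where a block of length $l_+$ is called null and convex when $0=P_{(a,l_+)}\ge P_{(a,l_+-1)}$.

Let $[l_-,l_+]$ be a null interval of color $a$. Apply (2.3) to any virtual type of a neighboring color inside it. We find that either $[l_-,l_+]$ is also a null interval of that color, or the vacancy numbers of that color are positive in its interior. Thus the null intervals fall into *clusters*. A cluster $K$ consists of one interval $[l_-,l_+]$ and a maximal run of colors $a_0<a<a_0+\kappa$ for which it is null. Here $\kappa\ge2$. We usually omit the index $K$ from $d$, $\kappa$ and similar data.

## 3 Inverse scattering method

### 3.1 Angle variables and theta function

Following [KT], let $\tilde{\mathcal J}(\mu)$ be the set of integer arrays $x=(x_{s,\alpha})_{s\in\overline H,\,\alpha\in\mathbb Z}$ that increase weakly in $\alpha$ and satisfy $x_{s,\alpha+m_s}=x_{s,\alpha}+P_s$. We embed $\mathrm{RC}(\mu)$ by taking $x_{s,1},\dots,x_{s,m_s}$ to be the sorted riggings. Translations, and *slides* by $\nu\in\mathbb Z^{\overline H}$, are given by
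$$(x+z)_{s,\alpha}=x_{s,\alpha}+z_s,\qquad (x^\nu)_{s,\alpha}=x_{s,\alpha+\nu_s}+(\mathsf C\nu)_s .\tag{3.1}$$
The set of *angle variables* $\mathcal J(\mu)$ is the quotient by slides.

The slide by $\nu$ changes the mean of $x_{s,\alpha}-\alpha P_s/m_s$ over a period by the $s$-th entry of
$$\big(\mathsf C+\operatorname{diag}(P_s/m_s)\big)\nu.\tag{3.2}$$
This matrix is positive definite, so slides act freely. The slide by $m_t$ times the $t$-th unit vector adds the $t$-th column of the nonsingular matrix $F=(\delta_{st}P_s+\mathsf C_{st}m_t)_{s,t\in\overline H}$. Consequently
$$|\mathcal J(\mu)|=\Omega(\mu):=\det F\prod_{s\in\overline H}\frac1{m_s}\binom{P_s+m_s-1}{m_s-1},$$
which is the Bethe ansatz number of [KN].

Define convex functions $V_s$ by $V_s(0)=0$ and $V_s(\alpha)-V_s(\alpha-1)=x_{s,\alpha}$. Put
$$U_x(\nu)=\tfrac12\nu\cdot\mathsf C\nu+\sum_sV_s(\nu_s),\qquad \Theta_x(z)=\max_\nu\{z\cdot\nu-U_x(\nu)\}.\tag{3.3}$$
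Then $U_{x^\nu}(\cdot)=U_x(\cdot+\nu)-U_x(\nu)$, and
$$\Theta_{x^\nu}(z)=\Theta_x(z)-z\cdot\nu+U_x(\nu),\qquad\Theta_{x+h}(z)=\Theta_x(z-h),\qquad x^m=x+L\mathbf e.\tag{3.4}$$
The value $V_s(\nu_s)$ is the minimum of $\sum_{\alpha=1}^{m_s}\big(P_s\binom{n_\alpha}2+x_{s,\alpha}n_\alpha\big)$ over integers with $\sum n_\alpha=\nu_s$. So $\Theta_x(z)$ is the tropical Riemann theta function of [KT], evaluated at $(x_{s,\alpha}-P_s/2-z_s)$.

Write $\nabla_gf(z)=f(z)-f(z-g)$. Let $\pi(x)$ be the array
$$\nabla_{\mathbf e}\nabla_{h^{(a)}_\infty}\Theta_x(k\mathbf e)\qquad(1\le a\le n,\ k\in\mathbb Z).\tag{3.5}$$
By (3.4), it is invariant under slides and $L$-periodic in $k$. We identify it with a path $p$ if its entry is $1$ when $p_k>a$ and $0$ otherwise. This is the formula of [KT, Theorem 4.3].

### 3.2 Reflections

For $\nu\in\mathbb Z^{\overline H}$, the column variables are constant on each interval $(l_-,l_+]$ between consecutive row lengths. These constants are free coordinates. Call them *inner* for null intervals and *outer* otherwise, and write $N^\circ$ for the outer ones.

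For a cluster put $y_j=N^{(a_0+j)}_{l_+}-N^{(a_0+j-1)}_{l_+}$, $1\le j\le\kappa$. The sum $S_K=\sum_j y_j$ depends only on $N^\circ$. If $P_s=0$, then $x_{s,\alpha}=\omega_s$ is independent of $\alpha$ and $V_s$ is linear. Hence (2.1) gives
$$U_x=G(N^\circ)+\sum_K\sum_{j=1}^{\kappa}\Big(d\binom{y_j}2+\theta_jy_j\Big),\qquad\theta_j-\theta_{j+1}=\omega_{(a_0+j,\,l_+)}-\omega_{(a_0+j,\,l_-)}.\tag{3.6}$$
The integers $\theta_j$ of a cluster are its *phases*. They are determined up to a common constant, which is compensated in $G$.

Let $W=\prod_K\mathfrak S_\kappa$ permute the phases while fixing $G$. This changes $U_x$ by a linear function, so $W$ acts on $\tilde{\mathcal J}(\mu)$. It also amounts to composing $U_x$ with a lattice automorphism, so the action descends to $\mathcal J(\mu)$. Explicitly, the transposition $(j,j+1)$ subtracts $C_{a_0+j,\,b}(\theta_j-\theta_{j+1})$ from all riggings of color $b$ and length at least $l_+$.

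Let $\mathcal J_0(\mu)$ be the set of angle variables with $\theta_1\equiv\dots\equiv\theta_\kappa \pmod d$ in every cluster. Let
$$\mathbb L=\{z\in\mathbb Z^{\overline H}: z_{(a,l_+)}\equiv z_{(a,l_-)}\ (\mathrm{mod}\ d)\ \text{for every null interval}\}.$$
This is the lattice $\mathbb L$ of [KT]. It is generated by the admissible $h^{(a)}_l$, contains no inadmissible one, and contains $F\mathbb Z^{\overline H}$ by (2.3). Since $\mathbb L/F\mathbb Z^{\overline H}$ is finite, each of its classes contains a sum of admissible vectors $h^{(a)}_l$.

**Lemma 3.1.**
(i) An element $\sigma\in W$ fixes the class of $x$ if and only if $\theta_{\sigma(j)}\equiv\theta_j\pmod d$ for all $K$ and $j$. In particular $\mathcal J_0(\mu)$ is the fixed point set of $W$.
(ii) Every $x$ is a slide of $X+h$ for some $X\in\mathrm{RC}(\mu)$ and $h\in\mathsf H_+$. The class of $x$ lies in $\mathcal J_0(\mu)$ if and only if $h$ can be chosen as a sum of admissible vectors.

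*Proof.* (i) We have $\sigma x=x+\mathsf C\nu$, where $\nu$ is the rational vector with $N^\circ=0$ and $y_j=(\theta_{\sigma^{-1}(j)}-\theta_j)/d$. This vector is supported on types with $P_s=0$. By (3.2), $\sigma x$ is a slide of $x$ exactly when $\nu$ is integral.

(ii) Put $z_s=x_{s,1}$. Then $x-z\in\mathrm{RC}(\mu)$, and $z$ is congruent modulo $F\mathbb Z^{\overline H}$ to an element of $\mathsf H_+$. Riggings with $P_s=0$ vanish on $\mathrm{RC}(\mu)$. Hence $X+z$ lies in $\mathcal J_0(\mu)$ exactly when $z\in\mathbb L$. ∎

### 3.3 Linearization of time evolution

**Theorem 3.2.** Let $\mu$ be any configuration.

(i) The map $\pi$ sends $\mathcal J(\mu)$ onto $\mathcal Q(\mu)$, and its fibers are the $W$-orbits. On $\mathrm{RC}(\mu)$ it coincides with $\phi^{-1}$.

(ii) For every $x$ and $(a,l)$, the path $\pi(x)$ has a periodic carrier in $B^{a,l}$ with output $\pi(x+h^{(a)}_l)$. If $(a,l)$ is admissible, all periodic carriers in $B^{a,l}$ have this output.

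(iii) The path $\pi(x)$ is evolvable if and only if $x\in\mathcal J_0(\mu)$.

The proof occupies Section 4. Together with Proposition 2.3, the theorem settles the existence problem for carriers.

**Corollary 3.3.** A dominant path has periodic carriers of all types if and only if all its mean energies are integers.

### 3.4 Connected components and counting

Let $\mathcal T'$ be the group generated by the admissible $T^{(a)}_l$. For $x\in\tilde{\mathcal J}(\mu)$, let $\gamma_s$ be the largest common divisor of $m_s$ and $P_s$ such that $x_{s,\alpha+m_s/\gamma_s}=x_{s,\alpha}+P_s/\gamma_s$ for all $\alpha$. Put $F_\gamma=F\operatorname{diag}(\gamma_s)^{-1}$.

**Corollary 3.4.** Let $\mu$ be any configuration.

(a) $T^{(a)}_l\mathcal P(\mu)=\mathcal P(\mu)$ if $(a,l)$ is admissible. Otherwise the two sets are nonempty and disjoint.

(b) Every highest path is evolvable, and every $\mathcal T'$-orbit in $\mathcal P(\mu)$ contains a highest path.

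(c) The map $\Phi=\pi^{-1}:\mathcal P(\mu)\to\mathcal J_0(\mu)$ is a bijection. It extends $\phi$ and turns each admissible $T^{(a)}_l$ into translation by $h^{(a)}_l$.

(d) The $\mathcal T'$-orbit of $\pi(x)\in\mathcal P(\mu)$ is equivariantly isomorphic to $\mathbb L/F_\gamma\mathbb Z^{\overline H}$.

*Proof.* By Theorem 3.2 and Lemma 3.1(i), $\pi$ restricts to a bijection $\mathcal J_0(\mu)\to\mathcal P(\mu)$, and $T^{(a)}_l\pi(x)=\pi(x+h^{(a)}_l)$ there. Translation by $h^{(a)}_l$ preserves $\mathcal J_0(\mu)$ in the admissible case, and moves it off itself otherwise. With Lemma 3.1(ii), this gives (a)–(c).

For (d), the slide $x^\nu$ has the form $x+z$ exactly when each $\nu_s$ is a multiple of $m_s/\gamma_s$. In that case $z=F_\gamma(\nu_s\gamma_s/m_s)_s$. So the stabilizer of the class of $x$ is $F_\gamma\mathbb Z^{\overline H}$. ∎

**Corollary 3.5.** For every configuration,
$$|\mathcal P(\mu)|=\Omega(\mu)\prod_Kd^{\,1-\kappa},\qquad|\mathcal Q(\mu)|=\Omega(\mu)\prod_Kd^{-\kappa}\binom{d+\kappa-1}{\kappa}.$$

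*Proof.* Translations show that the residues $\theta_j-\theta_{j+1} \bmod d$ are jointly equidistributed on $\mathcal J(\mu)$. This gives the first formula. By Lemma 3.1(i), an element of $W$ with $c_K$ cycles in the factor $K$ fixes the fraction $\prod_Kd^{\,c_K-\kappa}$ of $\mathcal J(\mu)$. The second formula follows from Burnside's lemma. ∎

In Example 1.1 we have $\Omega(\mu)=12$ and $d=\kappa=2$, and the formulas give $6$ and $9$.

### 3.5 Summary

If $P_s\ge1$ on $\overline H$, there are no clusters. Then every evolution is admissible, $\mathcal J_0(\mu)=\mathcal J(\mu)$ and $\mathcal P(\mu)=\mathcal Q(\mu)$. The conjectures of [KT] are therefore covered as follows.

| statement | $P_s\ge1$ on $\overline H$ | any configuration | proved in |
|---|---|---|---|
| stability | Conjecture 2.1 | Conjecture 3.4 | Corollary 3.4(a) |
| highest path in each orbit | Conjecture 3.1 | Conjecture 3.5 | Corollary 3.4(b) |
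| linearization | Conjectures 3.2, 3.3 | Conjecture 3.6 | Corollary 3.4(c), (d) |

In particular, Theorems 3.1, 3.2 and 4.3 of [KT] hold unconditionally. For any configuration, the dynamical period under an admissible $T^{(a)}_l$ is the order of $h^{(a)}_l$ in $\mathbb L/F_\gamma\mathbb Z^{\overline H}$.

## 4 From tau functions to theta functions

### 4.1 Tau function of an infinite word

**Proposition 4.1.** Let $0\le k\le|w|$.

(i) For highest $w$ and $h\in\mathsf H_+$, the value $\tau_{\phi(w)}(k\mathbf e-h)$ depends only on $w_{\le k}$ and $h$. Moreover
$$\tau_{\phi(\hat T^{(a)}_lw)}(k\mathbf e-h)=\tau_{\phi(w)}(k\mathbf e-h-h^{(a)}_l).$$

(ii) For any $w$, the function $h\mapsto\tau_{\phi(w)}(k\mathbf e+h)$ on $\mathsf H_+$ is determined by $w_{>k}$, up to an affine function.

The case $h=0$ of the first assertion is in [KSY]. The proof is in Appendix C. By (i), an infinite highest word $w$ has a tau function $\tau_w(k\mathbf e-h)$, computed from any sufficiently long prefix.

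### 4.2 Generalized riggings

A *generalized rigging* $r$ assigns to every type a weakly increasing sequence $(r_{s,\alpha})_{\alpha\in\mathbb Z}$ in $\mathbb Z\cup\{\pm\infty\}$, with $r_{s,0}<\infty$ and $r_{s,1}>-\infty$. We require all but finitely many types to be *frozen*, meaning that $r_{s,0}=-\infty$ and $r_{s,1}=\infty$.

Definitions (3.1), (3.3) and (3.5) still apply. Now $V_s$ may take the value $+\infty$, and we slide only by $\nu$ with $U_r(\nu)<\infty$. The first two identities of (3.4) remain valid. A frozen type forces $\nu_s=0$.

To view a finite rigged configuration $X$ as a generalized rigging, list its sorted riggings from $\alpha=1$ on, preceded by $-\infty$ and followed by $+\infty$. Then $\Theta_X=\tau_X$. We use the embedding of Section 3.1 instead whenever we write $X\in\mathrm{RC}(\mu)$.

Suppose generalized riggings $r^j$ converge entrywise to a generalized rigging $r$, all being frozen outside one finite set of types. Then, for each $z$,
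$$\Theta_{r^j}(z)=\Theta_r(z)\quad\text{for all large }j.\tag{4.1}$$
Indeed $V_s(\alpha)\ge-c|\alpha|$ uniformly in $j$. So all maximizers lie in one finite set, on which $U_{r^j}\to U_r$.

We say that $r$ has *content* $\mu$ if its restriction to $\overline H$ lies in $\tilde{\mathcal J}(\mu)$ and every other type is frozen or virtual. Then $r^m=r+L\mathbf e$ still holds. We regard $\tilde{\mathcal J}(\mu)$ as the case in which all virtual types are frozen.

Tails play no role. By (2.3) and the linearity of $V_{(a,l_-)}$, the column variables in tails do not interact with the others. So $\Theta_r$ is the theta function with the tails frozen, plus a function of the increments of $z$ along the tails. The second summand is annihilated by $\nabla_{\mathbf e}$.

Extend each $z\in\mathbb L$ to the virtual types, affinely on null intervals and constantly on tails. This makes $\Theta_r$ a function on $\mathbb L$. For $r,r'$ of content $\mu$, write
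$$r\sim r'\iff\Theta_r-\Theta_{r'}\text{ is affine on }\mathbb L .$$
The vectors $\mathbf e$ and $h^{(a)}_\infty$ are admissible. Hence, for any sum $g$ of admissible vectors,
$$r\sim r'\ \Longrightarrow\ \pi(r)=\pi(r'),\qquad\qquad r\sim r'\iff r+g\sim r'+g.\tag{4.2}$$

By (2.3), the slide by $m_t$ times the $t$-th unit vector adds the extension of the $t$-th column of $F$. So the second differences of $\Theta_r$ on $\mathbb L$ are periodic under $F\mathbb Z^{\overline H}$. Every class of $\mathbb L/F\mathbb Z^{\overline H}$ contains a sum of admissible vectors, and also the negative of one. We conclude:
$$\text{if }\Theta_r-\Theta_{r'}\text{ is affine on }\mathsf H_+\text{ or on }-\mathsf H_+,\text{ then }r\sim r'.\tag{4.3}$$

### 4.3 Direct and inverse scattering

We say that $r$, of content $\mu$, *represents* an infinite highest word $w$ if, for all $g,g',h\in\mathsf H_+$,
$$\nabla_g\nabla_{g'}\tau_w(ML\mathbf e-h)=\nabla_g\nabla_{g'}\Theta_r(-h)\quad\text{for all large }M.$$
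This property is unaffected by slides. By (K5) and Proposition 4.1(i), it implies
$$w=q\otimes\pi(r)^\infty\ \text{ for some pad }q,\qquad r+h^{(a)}_l\text{ represents }\hat T^{(a)}_lw.\tag{4.4}$$

**Proposition 4.2.** Let $p\in\mathcal Q(\mu)$. For every pad $q$, the word $q\otimes p^\infty$ is represented by some $r$ of content $\mu$. If $r$ and $r'$ represent $q\otimes p^\infty$ and $q'\otimes p^\infty$, then $r\sim r'$.

*Proof.* Let $X_M=\phi(q\otimes p^M)$, with multiplicities $m^M=Mm+O(1)$ and vacancy numbers $P^M=MP+O(1)$. Only finitely many types occur. Put $\dot m=m^M-m^{M-1}$ and $\dot P=P^M-P^{M-1}=L\mathbf e-\mathsf C\dot m$.

*Step 1: two comparisons.* The deletion principle compares $X_M$ with $X_{M-1}$ in two ways. For the second, compare both with $\phi(p^{M-1})$.

- (R) Apart from $O(1)$ strings of corigging $O(1)$, they have the same strings with the same riggings.
- (L) Apart from $O(1)$ strings of rigging $O(1)$, they have the same strings with the same coriggings.

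Fix a type $s$. By (R), the sum of its riggings grows by $\dot m_sP^M_s+O(1)$ from $X_{M-1}$ to $X_M$. By (L), so does the sum of its coriggings. The two sums add up to $m^M_sP^M_s$, which grows by $\dot m_sP^M_s+m^{M-1}_s\dot P_s$. Hence $M(m_s\dot P_s-P_s\dot m_s)=O(1)$. So for large $M$,
$$m_s\dot P_s=P_s\dot m_s.\tag{4.5}$$

*Step 2: exact increments.* Put $\nu=\dot m-m$ and $\delta=\dot P-P=-\mathsf C\nu$. Then (4.5) reads $m_s\delta_s=P_s\nu_s$. Thus $\nu$ is supported on $\overline H$ and the virtual types, and $\delta_s=0$ for $s\in\overline H$ with $P_s=0$.

For $s\in\overline H$, (2.3) shows that $\mathsf C_{s,(a,l)}$ is affine in $l$ on a null interval and constant on a tail. Move the mass of $\nu$ on each virtual type to the endpoints of its interval, by linear interpolation on a null interval and entirely to $l_-$ on a tail. Discard any mass at length $0$. We obtain a rational vector $\bar\nu$ supported on $\overline H$, with $\delta=-\mathsf C\bar\nu$ on $\overline H$ and $\bar\nu_s=\nu_s$ whenever $P_s>0$. Therefore
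$$-\bar\nu\cdot\mathsf C\bar\nu=\bar\nu\cdot\delta=\sum_{s\in\overline H}\frac{P_s}{m_s}\nu_s^2\ge0,$$
and $\bar\nu=0$. So $\dot m_s=m_s$ and $\dot P_s=P_s$ whenever $m_s,P_s>0$.

*Step 3: the limit.* Along a subsequence, $X_M$ converges entrywise to a generalized rigging $r^\infty$. By (4.1), $\Theta_{r^\infty}$ extends $\tau_{q\otimes p^\infty}$. There are three kinds of types.

- Suppose $m_s,P_s>0$. By (R), the number of riggings at most $t$ stabilizes to some $A(t)$. By (L) and Step 2, $A(t+P_s)=A(t)+m_s$ for large $t$. So $r^\infty_{s,\alpha+m_s}=r^\infty_{s,\alpha}+P_s$ for large $\alpha$, all these entries being finite.
- Suppose $m_s>0=P_s$. The riggings are bounded and their number tends to infinity. So $r^\infty_{s,\alpha}$ is finite and constant for large $\alpha$.
- Suppose $m_s=0$. Then $r^\infty_s$ has a finite number $c_s$ of finite entries.

Put $c_s=0$ on $\overline H$. Slide $r^\infty$ by $Mm+c$ and subtract $ML\mathbf e$. The resulting entries are
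$$r^\infty_{s,\alpha+Mm_s+c_s}-MP_s+(\mathsf Cc)_s .$$
As $M\to\infty$, they converge to a generalized rigging $r$ of content $\mu$. In particular the types with $m_s=0<P_s$ become frozen. By (3.4) and (4.1), every second difference of $z\mapsto\Theta_{r^\infty}(ML\mathbf e+z)$ eventually equals that of $\Theta_r$. Hence $r$ represents $q\otimes p^\infty$.

*Step 4: independence of the pad.* Two representatives of the same word are equivalent by (4.3). So we may assume that $r$ and $r'$ come from Step 3, along a common subsequence. By Proposition 4.1(ii), for $M\ge M'$ the functions
$$\tau_{\phi(q\otimes p^M)}\big((|q|+M'L)\mathbf e+h\big)\quad\text{and}\quad\tau_{\phi(q'\otimes p^M)}\big((|q'|+M'L)\mathbf e+h\big)$$
differ by an affine function of $h\in\mathsf H_+$. Take second differences, let $M\to\infty$, and then let $M'\to\infty$. It follows that $\Theta_r-\Theta_{r'}$ is affine on $\mathsf H_+$, and (4.3) applies. ∎

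**Proposition 4.3.** Let $x\in\tilde{\mathcal J}(\mu)$. Then $\pi(x)\in\mathcal Q(\mu)$, and $x$ represents $q\otimes\pi(x)^\infty$ for some pad $q$. When $u^{a,l}$ is sent through this word, it eventually becomes a periodic carrier of $\pi(x)$ with output $\pi(x+h^{(a)}_l)$. If $x\in\mathrm{RC}(\mu)$, then $\pi(x)=\phi^{-1}(x)$ and $q$ may be taken empty.

*Proof.* Let $X\in\mathrm{RC}(\mu)$ and $p_+=\phi^{-1}(X)$. By Lemma 2.2, the riggings of $\phi(p_+^M)$ are the $X_{s,\alpha}$ with $1\le\alpha\le Mm_s$. As in Step 3 above, $X$ represents $w^0=p_+^\infty$. In particular $\pi(X)=p_+$.

By Lemma 3.1(ii), we may assume $x=X+h_1+\dots+h_c$, where $h_i=h^{(a_i)}_{l_i}$ with $l_i<\infty$. Put $(a_{c+1},l_{c+1})=(a,l)$, $\hat T_i=\hat T^{(a_i)}_{l_i}$ and $w^i=\hat T_iw^{i-1}$. By (4.4), $x$ represents $w^c=q\otimes\pi(x)^\infty$, and $w^{c+1}$ ends in $\pi(x+h^{(a)}_l)^\infty$. It remains to control the mean energies and the carrier.

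Let $f_i=1^{l_i}2^{l_i}\cdots a_i^{\,l_i}$, and define finite words by
$$w^0_M=p_+^M,\qquad w^i_M=\hat T_i(w^{i-1}_M\otimes f_i).$$
The word $w^i_M$ consists of the first $ML$ letters of $w^i$, followed by a number of letters independent of $M$. By Lemma 2.1(ii), each carrier leaves in its highest state, so (K4) applies.

By Lemma 2.2 and (K4), the strings of $\phi(w^i_M)$ are of two kinds. There are those of $\phi(p_+^M)$, with coriggings shifted by a fixed function of the type. There is also a fixed collection of further strings with fixed coriggings. Hence $m(\phi(w^c_M))=Mm+O(1)$, which gives $\pi(x)\in\mathcal Q(\mu)$.

The coriggings of $\phi(p_+^M)$ are those of $X$ shifted by $jP_s$, $0\le j<M$. So the number of strings of $\phi(w^{c+1}_M)$ with a given type and corigging either stabilizes or tends to infinity. By (K1), the last $k$ letters of a highest word depend only on its strings of corigging below $k$, with multiplicities truncated at $k$. Thus each fixed final segment of $w^{c+1}_M$ is independent of $M$ for large $M$.

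Running $R$ backwards from the final carrier $u^{a,l}$, we see that the carrier at position $ML$ is independent of $M$ for large $M$. It is the required periodic carrier. ∎

### 4.4 Elimination of null intervals

**Proposition 4.4.**

(i) Every $r$ of content $\mu$ is equivalent to an element of $\tilde{\mathcal J}(\mu)$.

(ii) Elements $x,x'\in\tilde{\mathcal J}(\mu)$ are equivalent if and only if their classes lie in one $W$-orbit.

(iii) Suppose $\theta_1\not\equiv\theta_2\pmod d$ in a cluster of $x$. Let $\sigma$ exchange these two phases, and let $h=h^{(a_0+1)}_{l_-+1}$. Then $x+h\not\sim\sigma x+h$.

*Proof.* We may freeze the tails. The variables of $U_r$ are then $N^\circ$ and the column variables in null intervals, which may now depend on $l$. In a cluster put $y_{j,l}=N^{(a_0+j)}_l-N^{(a_0+j-1)}_l$ for $l_-<l\le l_+$. Then $\sum_jy_{j,l}=S_K$ for each $l$. As in (3.6),
$$U_r=G(N^\circ)+\sum_KU_K,\qquad U_K=\sum_{j,l}\binom{y_{j,l}}2+\sum_{s\text{ virtual in }K}V_s(\nu_s)+(\text{linear form in the }y_{j,l}).$$
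Let $\psi_K(S)$ be the minimum of $U_K$ subject to $\sum_jy_{j,l}=S$ for all $l$.

*The functions $\psi_K$.* Each term of $U_K$ is a convex function of a difference of two column variables. Hence
$$U_K\big(\lfloor\tfrac{N+N'}2\rfloor\big)+U_K\big(\lceil\tfrac{N+N'}2\rceil\big)\le U_K(N)+U_K(N').$$
Apply this to minimizers for $S-1$ and $S+1$, normalized by $N^{(a_0)}=0$. It shows that $\psi_K$ is convex. Adding $1$ to all $y_{j,l}$ gives $\psi_K(S+\kappa)=\psi_K(S)+dS+\text{const}$. So the slopes of $\psi_K$ increase weakly, and they gain $d$ in every $\kappa$ steps.

For $x\in\tilde{\mathcal J}(\mu)$, written as in (3.6), the function $\psi_K$ is
$$\psi_\theta(S)=\min_{\sum y_j=S}\ \sum_j\Big(d\binom{y_j}2+\theta_jy_j\Big).$$
Its slopes are the progressions $\theta_j+d\mathbb Z$, merged in increasing order. Also $\psi_\theta(S+\kappa)=\psi_\theta(S)+dS+\sum_j\theta_j$. Call $\theta$ *reduced* if $\theta_1\le\dots\le\theta_\kappa\le\theta_1+d$. In that case $\theta_j=\psi_\theta(j)-\psi_\theta(j-1)$.

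*A criterion.* By (2.1), an element $z\in\mathbb L$ has free integer coordinates $(\zeta,t)$ defined by
$$z\cdot\nu=\zeta\cdot N^\circ+\sum_K\sum_{j,l}t_j\,y_{j,l},\qquad t_\kappa=0.$$
The substitution $y_{j,l}\to y_{j,l}+t_j$ leaves the virtual terms unchanged. With $|t_K|=\sum_jt_j$, it yields
$$\Theta_r(z)=\max_{N^\circ}\{\zeta\cdot N^\circ-\Psi^t_r(N^\circ)\}+\sum_{K,j}d\binom{t_j+1}2+\lambda_r(t),$$
where $\lambda_r$ is linear and
$$\Psi^t_r=G+\sum_K\psi_K(S_K-|t_K|).$$
We claim:

$(\ast)$ *The difference $\Theta_r-\Theta_{r'}$ is an affine function of $t$ alone if and only if $\Psi^0_r-\Psi^0_{r'}$ is constant and every $\psi_K-\psi'_K$ is affine.*

Sufficiency is immediate from the formula. For necessity, note that $\Psi^t_r$ is a sum of integer-valued convex functions of integer linear forms. It therefore has an integer subgradient at every point, and is recovered from its conjugate on integer $\zeta$. Hence $\Psi^t_r-\Psi^t_{r'}$ is independent of $N^\circ$ and affine in $t$. Setting $t=0$, and then varying $t_1$ in one cluster, proves $(\ast)$.

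(i) Define $x$ by (3.6), with the same $G$ as $r$ and with the reduced phases $\theta_j=\psi_K(j)-\psi_K(j-1)$. This is legitimate because the resulting function differs from $U_r|_{\mathbb Z^{\overline H}}$ by an integer linear function. Each $\psi_\theta-\psi_K$ is constant, so $x\sim r$ by $(\ast)$.

(ii) Slides preserve equivalence classes by (3.4). So does $W$, which changes neither $G$ nor $\psi_\theta$.

Conversely, let $x\sim x'$. The affine function $\Theta_x-\Theta_{x'}$ has integer coefficients. After a slide of $x$, it is independent of $\zeta$. A slide with $N^\circ=0$ preserves this property. Such slides add $d$ times an arbitrary integer vector of sum zero to the phases of each cluster. Using them and $W$ to minimize $\sum\theta_j^2$, we make the phases of both $x$ and $x'$ reduced.

By $(\ast)$, each $\psi_\theta-\psi_{\theta'}$ is affine. So $\theta-\theta'$ is a constant vector in each cluster, and we may normalize it to $0$. Then $G-G'$ is constant, again by $(\ast)$. Thus $U_x=U_{x'}$, that is, $x=x'$.

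(iii) The decompositions (3.6) of $x+h$ and $\sigma x+h$ agree except in the given cluster. There the phases are
$$(\theta_1+1,\theta_2,\theta_3,\dots)\qquad\text{and}\qquad(\theta_2+1,\theta_1,\theta_3,\dots).$$
These have equal sums, so the difference $\chi$ of their $\psi$-functions is periodic. Their multisets of residues modulo $d$ differ, because $d\ge2$ and $\theta_1\not\equiv\theta_2$. So $\chi$ is not constant.

Since $\chi$ is bounded, $\Theta_{x+h}-\Theta_{\sigma x+h}$ is bounded in $\zeta$ for fixed $t$. If it were affine, it would be independent of $\zeta$. Then $(\ast)$ would make $\chi$ affine, hence constant, a contradiction. ∎

### 4.5 Proof of Theorem 3.2

One more fact about highest paths is needed.

**Lemma 4.5.** Let $X\in\mathrm{RC}(\mu)$, $p_+=\phi^{-1}(X)$ and $p'=\pi(X+h^{(a)}_l)$. The output of every $v\in B^{a,l}$ on $p_+^\infty$ ends in $p'^{\,\infty}$.

*Proof.* Let $\mathcal V$ be the set of carriers $v_0$ with $v_0\otimes p_+\simeq p'\otimes v_0$. We show that every carrier enters $\mathcal V$ after finitely many periods. For $u^{a,l}$ this is Proposition 4.3. Since $u^{a,l}$ generates $B^{a,l}$ under the $\tilde f_i$, it suffices to pass from $v$ to $\tilde f_iv\ne0$.

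Suppose $v\otimes p_+^M\simeq w\otimes v_0$ with $v_0\in\mathcal V$. As $p_+^M$ is highest,
$$\tilde f_iv\otimes p_+^M=\tilde f_i(v\otimes p_+^M)\simeq\tilde f_i(w\otimes v_0).$$
So the outgoing carrier is $v_0$ or $\tilde f_iv_0$. In the second case, $\tilde f_iv_0\otimes p_+\simeq\tilde f_i(p'\otimes v_0)$, which is either $\tilde f_ip'\otimes v_0$ or $p'\otimes\tilde f_iv_0$. Either way the carrier lies in $\mathcal V$ after the next period. ∎

*Proof of Theorem 3.2.* (i) By Proposition 4.3, $\pi$ maps into $\mathcal Q(\mu)$ and extends $\phi^{-1}$. Given $p\in\mathcal Q(\mu)$, choose $r$ representing some $q\otimes p^\infty$, and choose $x\sim r$ by Proposition 4.4(i). Then $\pi(x)=\pi(r)=p$.

By Propositions 4.2 and 4.3 together with (4.2), we have $\pi(x)=\pi(x')$ if and only if $x\sim x'$. Proposition 4.4(ii) now identifies the fibers.

(ii) Existence is part of Proposition 4.3. Put $h=h^{(a)}_l$, and let $v\in B^{a,l}$ be any periodic carrier of $p=\pi(x)$. Choose a pad $q$ that turns $u^{a,l}$ into $v$, and let $r$ represent $w=q\otimes p^\infty$. Then $r\sim x$ by Propositions 4.2 and 4.3. By (4.4), the output of $v$ is $\pi(r+h)$. If $h$ is admissible, this equals $\pi(x+h)$ by (4.2).

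(iii) Suppose $x\notin\mathcal J_0(\mu)$. Replacing $x$ by a $W$-conjugate, we may assume $\theta_1\not\equiv\theta_2$ in some cluster. Take $\sigma$ and $h$ as in Proposition 4.4(iii). By (ii), the path $\pi(x)=\pi(\sigma x)$ has periodic carriers of the same type with outputs $\pi(x+h)$ and $\pi(\sigma x+h)$. These outputs differ, so the path is not evolvable.

Now suppose $x\in\mathcal J_0(\mu)$. Keep $v,w,r$ as in (ii), with $h=h^{(a)}_l$ arbitrary. By Lemma 3.1(ii) and the finiteness of $\mathbb L/F\mathbb Z^{\overline H}$, there is a sum $g$ of admissible vectors, of finite lengths, such that $x+g$ is a slide of some $X\in\mathrm{RC}(\mu)$.

Apply the corresponding operators $\hat T$ to $w$. The result is represented by $r+g\sim X$, so it ends in $\phi^{-1}(X)^\infty$. Next apply $\hat T^{(a)}_l$. The new word is represented by $r+g+h$, and by Lemma 4.5 it ends in $\pi(X+h)^\infty$. Propositions 4.2 and 4.3 give
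$$r+g+h\ \sim\ X+h\ \sim\ x+g+h.$$
By (4.2), $r+h\sim x+h$. So the output of $v$ is $\pi(x+h)$, whichever periodic carrier $v$ was chosen. Hence $\pi(x)$ is evolvable. ∎

## A Proof of Lemma 2.2

Put $Y=\phi(y)$ and $Z=\phi(w)\sqcup(Y+P(\phi(w)))$. Then $Z$ is a rigged configuration with vacancy numbers $P(\phi(w))+P(Y)$, and the strings of $Y$ keep their coriggings in it. By induction on $|y|$, it suffices to show that (K1) may select the same strings in $Z$ as in $Y$.

Suppose this holds for the colors below $a$, and that a string of $\phi(w)$ of type $(a,j)$ with $j\ge\ell_{a-1}$ is singular in $Z$. Then $P(Y)_{(a,j)}=0$. If $Y$ has a string of type $(a,j)$, that string is singular.

Otherwise $(a,j)$ is virtual for $Y$, and lies in an interval $[l_-,l_+]$. Since $m(Y)_{(a-1,\ell_{a-1})}>0$, (2.3) gives $\ell_{a-1}\le l_-$. So $Y$ has a string of type $(a,l_-)$, and it is singular.

In both cases $Y$ offers a singular string whose length lies in $[\ell_{a-1},j]$. So the strings of $\phi(w)$ are never needed. ∎

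## B Proof of Proposition 2.3

(i) Choose a highest word $w$ whose weight is so dominant that $w\otimes v$ is highest. Its preimage under $R$ is highest, so it has the form $u^{a,l}\otimes q_0$. Take $q=q_1\otimes1^l2^l\cdots a^l\otimes q_0$, where $q_1$ is a highest word of sufficiently dominant weight and suitable length. Lemma 2.1(ii) shows that $q$ turns $u^{a,l}$ into $v$.

(ii) As $B^{a,l}$ is finite, some $v$ returns to itself after some number $J\geq 1$ of periods. For a pad that produces $v$, (K3) gives the asymptotic formula with $E^{(a)}_l(p)=E(v;p^J)/J$. By the deletion principle on the left, the formula holds for all pads. In particular the value does not depend on the choice of $v$ and $J$.

(iii) Fix a pad $q$, an integer $J>|q|$, and $l\ge JL$. For $v\in B^{a,l}$, raise $v\otimes p^J$ to a highest element $u^{a,l}\otimes w$. Here $w$ lies in the crystal component of $p^J$.

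Before each step of $u^{a,l}$ through $w$, the carrier has fewer than $l$ entries exceeding $a$. So its first column is $(1,\dots,a)$, and the local energy is $1$ exactly for the letters exceeding $a$. Therefore
$$E(v;p^J)=E(u^{a,l};w)=\#_{>a}(w)\ \ge\ h^{(a)}_\infty\cdot m(\phi(p^J))\ \ge\ J\,\#_{>a}(p)-|q|,$$
where the last step uses the deletion principle. Thus $E^{(a)}_l(p)>\#_{>a}(p)-1$.

Also $E^{(a)}_l(p)\le\#_{>a}(p)$, because $h^{(a)}_l\le h^{(a)}_\infty$. By integrality, equality holds. It follows that $(h^{(a)}_\infty-h^{(a)}_l)\cdot m(\phi(q\otimes p^M))$ is bounded in $M$, and so are the string lengths.

Taking second differences in $l$ in (ii) gives $m(\phi(q\otimes p^M))=Mm+O(1)$, for a finitely supported vector $m$ of nonnegative integers. Then $E^{(a)}_l(p)=h^{(a)}_l\cdot m$. The vacancy numbers of $m$ are limits of nonnegative numbers, so $m$ defines a configuration. ∎

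## C Proof of Proposition 4.1

(i) On a finite rigged configuration, $h^{(a)}_\infty$ agrees with $h^{(a)}_l$ for large $l$. So we may assume that $h$ involves only finite lengths.

Let $f=1^J2^J\cdots a^J$. By (K1), $\phi(f)$ consists of $\binom a2$ strings, all of length $J$. By Lemma 2.2, $\phi(w\otimes f)$ is $\phi(w)$ together with $\binom a2$ strings of length $J$ and nonnegative rigging.

Consider a subset containing one of these new strings. By (2.1), its quadratic term is at least $J-|w|$. On the other hand $z\cdot m(S)$ is bounded above independently of $J$, for each fixed $z\in k\mathbf e-\mathsf H_+$. So for large $J$ such a subset is not optimal, and $\tau_{\phi(w\otimes f)}(z)=\tau_{\phi(w)}(z)$. Lemma 2.1(ii) and (K4) now give, for large $J$,
$$\tau_{\phi(w)}\big(k\mathbf e-h-h^{(a)}_l\big)=\tau_{\phi(\hat T^{(a)}_l(w\otimes f))}(k\mathbf e-h).\tag{C.1}$$

First take $a=1$ and $l$ at least as large as all string lengths, so that $f$ adds no strings. Iterating (K4) and (K5), and using $\tau_{\phi(w)}(k\mathbf e-kh^{(1)}_\infty)=0$, we obtain
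$$\tau_{\phi(w)}(k\mathbf e)=\sum_{t=0}^{k-1}\#_{>1}\Big((\hat T^{(1)}_l)^t\,w_{\le k}\Big).$$
This proves the first assertion for $h=0$. The general case follows from (C.1), by induction on the number of summands of $h$. The second assertion follows from the first and (C.1), since $\hat T^{(a)}_l(w\otimes f)$ begins with $\hat T^{(a)}_lw$.

(ii) Let $X=\phi(w)$. In the definition of $\tau_X$, replace $S$ by its complement. Using (K2), this gives
$$\tau_X(z)=z\cdot m(X)+\tau_{\phi(w^*)}(|w|\mathbf e-z)+\text{const}.$$
For $z=k\mathbf e+h$, part (i) shows that the middle term depends only on $(w^*)_{\le|w|-k}=(w_{>k})^*$ and $h$. ∎
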